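\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Convention}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\mm}{/\!/}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\title{The $P_t^s$ Margolis homology of $\A\mm\A(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
For $s<t$, the element $P_t^s$ of the mod $p$ Steenrod algebra $\A$ has
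vanishing $p$-th power, and so it defines Margolis homology groups. We
calculate these groups for $\A\mm\A(n)$ and all of its tensor powers, for
every prime $p$, every $n$ and every $s<t$. We give a basis of explicit
cycles, indexed by walks in an interval, and a closed formula for the
Poincar\'e series. The case $p=n=t=2$, $s=1$ is the calculation of
Bhattacharya, Bobkova and Thomas for $\tmf$. The same theorem covers
elementary abelian $p$-groups and mod $2$ Brown--Gitler modules.
\end{abstract}

\maketitle
\tableofcontents

\begin{conv*}
We fix a prime $p$ and integers $0\le s<t$, and put $N=p^s$. The letter $j$
denotes an integer with $1\le j\le p-1$. Coefficients are in $\FF_p$.
\end{conv*}

\section{Introduction}\label{sec:intro}

Let $\A$ be the mod $p$ Steenrod algebra, and let $P_t^s$ be the Milnor basis
element dual to $\xi_t^{p^s}$ \cite{Milnor}. Since $s<t$, we have
$(P_t^s)^p=0$.

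\begin{defn}
The \emph{$P_t^s$ Margolis homology groups} of a left or right $\A$-module
$K$ are
\[
\MM^j(K)=\MM^j(K,P_t^s):=\frac{\ker\,(P_t^s)^j}{\im\,(P_t^s)^{p-j}}.
\]
At $p=2$ there is only one, which we denote by $\MM(K,P_t^s)$.
\end{defn}

The elements $P_t^0$ are derivations, and their homology groups are accessible
by classical methods \cite{Margolis}. For $s>0$ there is neither a Leibniz
rule nor a K\"unneth isomorphism. Bhattacharya, Bobkova and Thomas \cite{BBT}
overcame this difficulty for $P_2^1$ at $p=2$. Their main theorem gives a basis
for the $P_2^1$ Margolis homology of $H_*\tmf=(\A\mm\A(2))_*$, and they deduce
the answer for $\tmf^{\wedge r}$ and $B(\ZZ/2)^r$. Behrens, Bhattacharya and
Culver \cite{BBC} refined this to a $g$-local splitting over $\A(2)$, again for
smash powers of $\tmf$. We know of no corresponding calculation for $s\ge2$,
or for $s\geq 1$ at an odd prime.

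In this paper we treat all $p$, all $s<t$ and all $j$. Let $\zeta_i$ and
$\bar\tau_i$ be the conjugates of Milnor's generators of the dual Steenrod
algebra $\A_*$. For a sequence $h$ in $\{0,1,\dots,\infty\}$ with
$h_i\le h_{i+1}+1$, put
\begin{equation}\label{eq:Th}
\frT_h:=\FF_p[\zeta_1^{p^{h_1}},\zeta_2^{p^{h_2}},\dots]\otimes\Lambda
\subset\A_*.
\end{equation}
Generators with $h_i=\infty$ are omitted. The factor $\Lambda$ is $\FF_2$ if
$p=2$, and is the exterior algebra on any set of the $\bar\tau_i$ if $p$ is odd.
Among these algebras are $(\A\mm\A(n))_*$ and $H_*BP\langle n\rangle$ for all
$p$ and $n$. Our main result, Theorem~\ref{thm:main}, gives a basis of explicit
cycles for $\MM^j$ of any finite tensor product of the $\frT_h$.
Theorem~\ref{thm:series} gives the Poincar\'e series.

The answer is easy to describe at $p=2$. It is zero if $h_t\le s$. Otherwise,
for $i>t$ and $h_i\le k<s$, regard
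\[
\zeta_i^{2^k}\ \text{as a step of }-2^k,\qquad
\zeta_{i-t}^{2^{t+k}}\ \text{as a step of }+2^k.
\]
Given a product of distinct steps, ignore each $(i,k)$ for which both steps
occur, and arrange the other steps by decreasing $k$ and then by increasing $i$.
This gives a walk starting at $0$. Then $\MM(\frT_h,P_t^s)$ is the tensor product
of an explicit space of monomials with a space having one basis element for each
product whose walk never reaches $\pm2^s$. For $\tmf$ and $P_2^1$ these are the
walks in $\{-1,0,1\}$.

Two tools are used. The first is a length spectral sequence. The idea comes from
\cite{BBT}, where the length counts odd exponents. We count all the $p$-adic
digits of the exponents instead, a standard way to filter a polynomial algebra
(see \cite{CK}). The second tool is an action of $\SL_2$ in which $P_t^s$ is,
up to sign, a divided power of the raising operator. The weights of this action
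confine the homology to an interval, and the lowering operators supply the
correction terms that turn a monomial into a cycle.

The second tool has close relatives outside topology. On tensor powers of the
standard representation, our complexes are complexes of subsets of a finite set.
These were studied by Mnukhin and Siemons \cite{MS} for $s=0$, and by Wildon
\cite{Wildon} for $p=2$. For these modules at $p=2$, the vanishing in
Proposition~\ref{prop:centered} is part of \cite[Theorem~1.2]{Wildon}. Our proof
of that proposition is modelled on the higher Verlinde categories
$\mathrm{Ver}_{p^{s+1}}$ of Benson, Etingof and Ostrik \cite{BEO} and Coulembier
\cite{Coulembier}; compare Newton's description of them as Serre quotients
\cite[Theorem~2]{Newton}. No result about those categories is needed here.

We do not obtain splittings over $\A(n)$ like those of \cite{BBC}. Nor do we
calculate the homology of $\A\mm B$ for an arbitrary sub-Hopf algebra $B$.
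Remark~\ref{rem:fail} shows that our description can be false when the profile
of $B$ violates $h_i\le h_{i+1}+1$.

\subsection*{Motivation I -- Resolutions of the sphere}
At $p=2$, a bounded below $\A(n)$-module is free exactly when its Margolis
homology vanishes for every $P_t^s\in\A(n)$ with $s<t$ \cite{AM}. The modules
$(\A\mm\A(n))^{\otimes r}$ are the building blocks of the algebraic $bo$- and
$\tmf$-resolutions and of their analogues for larger $n$. We determine all of
these obstructions to freeness for all of these modules.

\subsection*{Motivation II -- Brown--Gitler modules}
The study of $\Omega^\infty\tmf$ leads in \cite{BBT} to the action of $P_2^1$ on
the Brown--Gitler modules $J(n)$. Our theorem gives $\MM(J(n),P_t^s)$ for all
$n$ and all $s<t$.

\subsection*{Organization of the paper}
In Section~\ref{sec:action} we describe the action of $P_t^s$, replace $\frT_h$ by
a representation of $\SL_2$, and set up the length spectral sequence. In
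Section~\ref{sec:weight} we compute its first page, lift a basis to cycles, and
prove the main theorems. Section~\ref{sec:apps} treats smash powers, elementary
abelian groups and Brown--Gitler modules.

\section{Action of $P_t^s$ and the length spectral sequence}\label{sec:action}

Because $s<t$, there is a surjection of Hopf algebras
$\A_*\to\FF_p[u]/(u^{pN})$, with $u$ primitive, which sends $\xi_t$ to $-u$ and
the other Milnor generators to zero. Its dual $\Gamma\subset\A$ has a basis
$E^{(n)}$, $0\le n<pN$, dual to the powers of $u$, and
\[
E^{(m)}E^{(n)}=\tbinom{m+n}{n}E^{(m+n)},\qquad
\Delta E^{(n)}=\sum_l E^{(l)}\otimes E^{(n-l)}.
\]
Put $d:=E^{(N)}=\pm P_t^s$, so that $d^j=j!\,E^{(jN)}$. The groups $\MM^j$ make
sense for any $\Gamma$-module. They are the homology groups of the periodic complex
whose differentials are alternately $d^j$ and $d^{p-j}$. As $\Gamma$ is commutative,
we write all actions on the left.

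On a $\Gamma$-algebra the total operation $\lambda(x):=\sum_nE^{(n)}(x)u^n$ is
multiplicative. The surjection above sends $\zeta_t$ to $u$, and sends the other
$\zeta_i$ with $i>0$ and all $\bar\tau_i$ to zero. Milnor's coproduct formulas
$\psi(\zeta_i)=\sum_l\zeta_l\otimes\zeta_{i-l}^{p^l}$ and
$\psi(\bar\tau_i)=1\otimes\bar\tau_i+\sum_l\bar\tau_l\otimes\zeta_{i-l}^{p^l}$
therefore give the right action on $\A_*$:
\begin{equation}\label{eq:action}
\lambda(\zeta_i)=\zeta_i+u\,\zeta_{i-t}^{p^t},\qquad
\lambda(\bar\tau_i)=\bar\tau_i.
\end{equation}
Here $\zeta_0=1$, and $\zeta_i=0$ for $i<0$.

We will compare \eqref{eq:action} with rational representations of the algebraic
group $\SL_2$ over $\FF_p$. Let $V$ be the standard representation, with basis
$y,z$ of weights $-1,1$. The root subgroups act by $y\mapsto y+uz$ and by
$z\mapsto z+vy$. On any $\SL_2$-module, the coefficients of $u^n$ and $v^n$ are
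operators $E^{(n)}$ and $F^{(n)}$, which change weights by $2n$ and $-2n$. The
$E^{(n)}$ with $n<pN$ define a $\Gamma$-action. We write $M_w$ for a weight space,
$M^{(k)}$ for the $k$-th Frobenius twist, and $S_a$ for the $a$-th symmetric power
of $V$. We use the following standard facts
\cite[II.1--II.3]{Jantzen}, \cite[26.2]{Humphreys}.
\begin{itemize}
\item We have $\dim M_w=\dim M_{-w}$.
\item For $a<p$, the module $S_a$ is simple, self-dual and a summand of
$V^{\otimes a}$.
\item If $m=\sum m_kp^k$ in base $p$, the simple module of highest weight $m$ is
$L_m=\bigotimes_kS_{m_k}^{(k)}$ (Steinberg's theorem).
\item If $x$ has weight $w$, then
\begin{equation}\label{eq:comm}
E^{(n)}F^{(e)}x=\sum_{l=0}^{\min(n,e)}\binom{w+n-e}{l}F^{(e-l)}E^{(n-l)}x.
\end{equation}
\end{itemize}

Call a $\Gamma$-module $K$ \emph{null} if $\MM^j(K\otimes K')=0$ for all $j$ and all
$\Gamma$-modules $K'$. The tensor product of a null module with any module is null.

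\begin{lem}\label{lem:null}
For $0\le h\le s$, the module $S^{(h)}_{p^{s+1-h}-1}$ is null. In particular
$S_{p-1}^{(s)}$ is null.
\end{lem}

\begin{proof}
Multiplication of polynomials identifies this module with
$\bigotimes_{k=h}^sS_{p-1}^{(k)}$, so it suffices to treat $K=S_{p-1}^{(s)}$. On $K$
we have $E^{(n)}=0$ for $0<n<N$. Hence $d$ acts on $K\otimes K'$ as
$d\otimes1+1\otimes d$. Now $K$ is free over $\FF_p[d]/(d^p)$, which is a Hopf algebra
with $d$ primitive. So $K\otimes K'$ is free as well.
\end{proof}

The next definition isolates what our examples have in common.

\begin{defn}\label{def:paired}
A \emph{paired algebra} is a graded commutative $\Gamma$-algebra $R$ with the following
data: a totally ordered set $I$; for each $i\in I$, an integer $0\le h_i\le s$ and
homogeneous elements $y_i,z_i$ of positive degree (even, if $p$ is odd); and a graded
subspace $T$ fixed pointwise by $\lambda$. With $n_i:=p^{s+1-h_i}$, we require that
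\begin{enumerate}
\item $\lambda(y_i)=y_i+u^{p^{h_i}}z_i$ and $\lambda(z_i)=z_i$;
\item the products of the elements of a basis of $T$ with the monomials
$\prod_iy_i^{b_i}z_i^{c_i}$, where $0\le b_i<n_i$ and $c_i\ge0$, form a basis of $R$.
\end{enumerate}
\end{defn}

A tensor product of two paired algebras is paired: take the disjoint union of the sets
$I$ and the tensor product of the spaces $T$.

\begin{lem}\label{lem:Th}
If $h_t\le s$, then $\frT_h$ is null. If $h_t>s$, then $\frT_h$ is a paired algebra with
\[
I=\{i>t: h_i\le s\},\qquad y_i=\zeta_i^{p^{h_i}},\qquad z_i=\zeta_{i-t}^{p^{t+h_i}}.
\]
The space $T$ is the product of $\Lambda$ with the span of the monomials
$\prod\zeta_i^{e_i}$ in $\frT_h$ such that $p^{s+1}\mid e_i$ if $i\in I$, and
$e_i<p^{t+h_{i+t}}$ if $i+t\in I$.
\end{lem}

\begin{proof}
The hypothesis on $h$ gives $h_{i-t}\le t+h_i$, so $z_i\in\frT_h$. By \eqref{eq:action},
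$\lambda$ fixes $\zeta_i^{p^k}$ if $k>s$ or $i<t$.

Suppose that $h_t>s$. Since $t>s$, condition (1) follows, and $\lambda$ fixes $T$. For
$k\ge h_i$, exactly one of three things happens to $\zeta_i^{p^k}$. Either $i\in I$ and
$k\le s$, and it is a power of $y_i$ with exponent less than $n_i$. Or $i+t\in I$ and
$k\ge t+h_{i+t}$, and it is a power of $z_{i+t}$. Or neither holds, and it lies in $T$.
Expanding exponents in base $p$ gives (2).

Suppose that $h_t\le s$, and put $y=\zeta_t^{p^{h_t}}$, so $\lambda(y)=y+u^{p^{h_t}}$.
Replacing the generator $y$ by $\zeta_t^{p^{s+1}}$ gives a $\Gamma$-subalgebra, and
$\frT_h$ is its tensor product with the span of the $y^b$, $b<p^{s+1-h_t}$. This span is
isomorphic to the module of Lemma~\ref{lem:null}, by setting $z=1$.
\end{proof}

Fix a paired algebra $R$. Let $\R:=\FF_p[y_i,z_i:i\in I]$ be the polynomial algebra on
\emph{independent} variables, and let $\SL_2$ act on it so that $y_i,z_i$ span a copy of
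$V^{(h_i)}$. The evident map $\R\to R$ is a map of $\Gamma$-algebras. Let $\R'\subset\R$
be spanned by the monomials of degree at most $n_i-2$ in $(y_i,z_i)$ for every $i$. It is
a direct sum of finite dimensional $\SL_2$-modules, one for each multidegree.

\begin{lem}\label{lem:reduce}
Multiplication induces an isomorphism $T\otimes\MM^j(\R')\cong\MM^j(R)$.
\end{lem}

\begin{proof}
Let $W_{i,a}$ be the span of the $y_i^bz_i^{a-b}$ with $b<n_i$ and $b\le a$. By
Definition~\ref{def:paired}, the $\Gamma$-module $R$ is the direct sum of the modules
$T\otimes\bigotimes_iW_{i,a_i}$. The summands with all $a_i\le n_i-2$ make up
$T\otimes\R'$. For $a\ge n_i-1$ we have
$W_{i,a}=z_i^{a-n_i+1}W_{i,n_i-1}\cong S_{n_i-1}^{(h_i)}$. So the other summands are null
by Lemma~\ref{lem:null}.
\end{proof}

A \emph{slot of level $k$} is a pair $\sigma=(i,k)$ with $i\in I$ and $k\ge h_i$. Its
\emph{letters} are
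\[
y_\sigma:=y_i^{p^{k-h_i}},\qquad z_\sigma:=z_i^{p^{k-h_i}}.
\]
They span a copy of $V^{(k)}$. We order the slots by decreasing level, and within a level
by the order of $I$. Every monomial of $\R$ has a unique expression
\begin{equation}\label{eq:mono}
\mu=\prod_\sigma y_\sigma^{b_\sigma}z_\sigma^{c_\sigma},\qquad 0\le b_\sigma,c_\sigma<p.
\end{equation}
Its \emph{type} is the family of integers $a_\sigma=b_\sigma+c_\sigma$, and its
\emph{length} is $\sum a_\sigma$.

The monomials of length at most $\ell$ span the same subspace as the products of at most
$\ell$ letters, because a carry lowers the number of letters. Thus length defines a
multiplicative filtration of $\R$ by $\SL_2$-submodules, with
\[
\gr\R=\bigotimes_\sigma\FF_p[y_\sigma,z_\sigma]/(y_\sigma^p,z_\sigma^p).
\]
The filtration is finite in each multidegree. Filtering the periodic complex of $\R'$ gives
the \emph{length spectral sequence}
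\begin{equation}\label{eq:LSS}
E_1=\MM^j(\gr\R')\ \Longrightarrow\ \MM^j(\R'),
\end{equation}
whose differentials connect the indices $j$ and $p-j$.

The module $\gr\R'$ is the direct sum of submodules $\gr_a$, spanned by the monomials of a
given type $a$. For a type occurring in $\R'$, we have $a_\sigma=0$ at levels above $s$ and
$a_\sigma<p$ at level $s$. To identify $\gr_a$, call $\sigma$ \emph{large} if
$a_\sigma\ge p$, and put
\[
(b'_\sigma,c'_\sigma):=
\begin{cases}
(p-1-c_\sigma,\ p-1-b_\sigma)&\text{if $\sigma$ is large,}\\
(b_\sigma,\ c_\sigma)&\text{otherwise.}
\end{cases}
\]
Then $a'_\sigma:=b'_\sigma+c'_\sigma$ is less than $p$ and depends only on the type.

A \emph{standard pair of level $k$} on an $\SL_2$-module $M$ is a pair of operators $(Y,Z)$
such that the map $M\otimes V^{(k)}\to M$, $x\otimes y\mapsto Yx$, $x\otimes z\mapsto Zx$, is
equivariant. The subalgebra $\R_k\subset\R$ generated by the letters of level at least $k$ is
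a $k$-th Frobenius twist. It is a polynomial algebra, with the letters of level $k$ among its
generators. So a slot $\sigma$ of level $k$ gives two standard pairs on $\R_k$, the
\emph{multiplication pair} and the \emph{differential pair}
\[
(y_\sigma,\ z_\sigma),\qquad
(\partial/\partial z_\sigma,\ -\partial/\partial y_\sigma).
\]
The first raises the length filtration by one and the second lowers it by one. They induce
the operators on $\gr\R$ given by the same formulas. Given a type, let $(Y_\sigma,Z_\sigma)$
be the differential pair if $\sigma$ is large and the multiplication pair otherwise.

\begin{lem}\label{lem:gr}
There is an isomorphism of $\SL_2$-modules
\[
\Psi:\bigotimes_{\sigma=(i,k)}S_{a'_\sigma}^{(k)}\longrightarrow\gr_a,\qquad
\bigotimes_\sigma g_\sigma\longmapsto
\prod_\sigma g_\sigma(Y_\sigma,Z_\sigma)\cdot
\prod_{\sigma\ \mathrm{large}}(y_\sigma z_\sigma)^{p-1}.
\]
\end{lem}

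\begin{proof}
The element $(y_\sigma z_\sigma)^{p-1}$ spans the top degree of its truncated polynomial
algebra, so it is invariant in $\gr\R$. Hence $\Psi$ is equivariant. It sends
$\bigotimes y^{b'_\sigma}z^{c'_\sigma}$ to a nonzero multiple of the monomial
\eqref{eq:mono}, so it is bijective.
\end{proof}

\section{The weight}\label{sec:weight}

We first show that the homology lies in a narrow range of weights. Put
\[
\Omega_j:=\{\omega\in\ZZ:-jN<\omega<(p-j)N\}.
\]

\begin{defn}
A finite dimensional $\SL_2$-module $M$ is \emph{centered} if, for every $j$, all weights of
$\MM^j(M)$ lie in $\Omega_j$.
\end{defn}

Null modules are centered, and so are summands of centered modules. By the long exact
sequence in homology, extensions of centered modules are centered.

\begin{prop}\label{prop:centered}
Let $M_1,\dots,M_n$ be finite dimensional $\SL_2$-modules, each with all weights less than
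$pN$. Then $M_1\otimes\dots\otimes M_n$ is centered.
\end{prop}

\begin{proof}
First consider $L_m$ with $m=m'+aN$, where $m'<N$ and $a<p$. Then
$L_m=L_{m'}\otimes S_a^{(s)}$. The weights of $L_{m'}$ have absolute value less than $N$, so
$d$ acts on it as zero. It follows that $d$ acts on $L_m$ as $1\otimes d$. On $S_a^{(s)}$ it
is a single Jordan block, with basis $e_0,\dots,e_a$, where $e_l$ has weight $(2l-a)N$. The
group $\MM^j(S_a^{(s)})$ is spanned by the $e_l$ with $l+j>a$ and $l<p-j$. For these we have
$1-j\le2l-a\le p-j-1$. Hence $L_m$ is centered. Moreover it is null if $m\ge(p-1)N$, by
Lemma~\ref{lem:null}.

Let $\mathcal C$ be the class of modules with a finite filtration in which each quotient is
either null or an $L_m$ with $m<(p-1)N$. Its members are centered, and it contains every
module with all weights less than $pN$. If $m<(p-1)N$ and $k\le s$, then
$L_m\otimes V^{(k)}$ has all weights less than $pN$. Therefore $\mathcal C$ is closed under
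tensoring with $V^{(k)}$ for $k\le s$, and every tensor product of such $V^{(k)}$ is centered.

By Steinberg's theorem, a tensor product of modules $L_m$ with $m<pN$ is a summand of one of
these, so it is centered. Finally, $M_1\otimes\dots\otimes M_n$ is filtered by such tensor
products.
\end{proof}

For all $\omega\in\ZZ$, define
\[
\eta^j_M(\omega):=\sum_{l\in\ZZ}
\bigl(\dim M_{\omega+2pNl}-\dim M_{\omega+2jN+2pNl}\bigr).
\]
This function has period $2pN$. Since the weights of $M$ are symmetric,
\begin{equation}\label{eq:reflect}
\eta_M^j(-2jN-\omega)=-\eta_M^j(\omega)=\eta_M^j(2(p-j)N-\omega).
\end{equation}

\begin{cor}\label{cor:euler}
If $M$ is centered and $\omega\in\Omega_j$, then $\dim\MM^j(M)_\omega=\eta_M^j(\omega)$.
\end{cor}

\begin{proof}
The number $\eta_M^j(\omega)$ is the Euler characteristic of
\[
\cdots\xrightarrow{d^{p-j}}M_\omega\xrightarrow{d^j}M_{\omega+2jN}
\xrightarrow{d^{p-j}}M_{\omega+2pN}\xrightarrow{d^j}\cdots.
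\]
We have $\omega+2pNl\notin\Omega_j$ for $l\ne0$, and $\omega+2jN+2pNl\notin\Omega_{p-j}$ for
all $l$. So this complex is exact except at $M_\omega$.
\end{proof}

Next we construct cycles. Call a vector $x$ in an $\SL_2$-module \emph{$j$-short} if
$E^{(n)}x=0$ for all $n\ge jN$. Then $d^jx=0$. If $x$ is short and $(Y,Z)$ is a standard
pair, $Yx$ need not be short. The following operator corrects it.

\begin{defn}\label{def:D}
Let $(Y,Z)$ be a standard pair of level $k\le s$ on a $k$-th Frobenius twist. Let $x$ have
weight $w$, with $w-p^k\in\Omega_j$. Put $m:=jN+w-p^k$, and let $e$ be the largest power of
$p$ dividing $m$. We have $0<m<pN$ and $p^k\mid m$, so $p^k\le e\le N$. Define
\[
Dx:=Yx-(m/e)^{-1}\,Z\,F^{(e)}E^{(e-p^k)}x.
\]
This vector has weight $w-p^k$.
\end{defn}

\begin{lem}\label{lem:short}
If $x$ is $j$-short, then so are $Zx$ and, when it is defined, $Dx$.
\end{lem}

\begin{proof}
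After undoing the Frobenius twist and dividing $N$ by $p^k$, we may assume that $k=0$. Then
$E^{(n)}Z=ZE^{(n)}$, which settles $Zx$, and $E^{(n)}Y=YE^{(n)}+ZE^{(n-1)}$. It remains to
prove that
\begin{equation}\label{eq:theta}
E^{(n)}F^{(e)}E^{(e-1)}x=(m/e)\,E^{(n-1)}x\qquad\text{for }n\ge jN.
\end{equation}
Apply \eqref{eq:comm} to $E^{(e-1)}x$, which has weight $w+2e-2$. The $l$-th term is a
multiple of $F^{(e-l)}E^{(n-l+e-1)}x$. As $x$ is $j$-short, this vanishes unless $n=jN$ and
$l=e$. Thus both sides of \eqref{eq:theta} vanish for $n>jN$. For $n=jN$ the left side is
\[
\binom{m+e-1}{e}\binom{jN-1}{e-1}E^{(jN-1)}x.
\]
Since $e$ divides $m$ and $jN$, Lucas' theorem shows that the two binomial coefficients are
congruent to $m/e$ and $1$ modulo $p$.
\end{proof}

We can now compute the homology of the modules in Lemma~\ref{lem:gr}. Let
\[
M=S_{a_1}^{(k_1)}\otimes\dots\otimes S_{a_n}^{(k_n)},\qquad
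s\ge k_1\ge\dots\ge k_n\ge0,\quad 0\le a_l<p.
\]
View $M$ as a multihomogeneous part of a polynomial ring in $n$ pairs of variables $y_l,z_l$.
For a monomial $\nu=\prod y_l^{b_l}z_l^{c_l}$ in $M$, let
$w_l=\sum_{i<l}p^{k_i}(c_i-b_i)$. Say that $\nu$ is \emph{$j$-admissible} if
\begin{equation}\label{eq:adm}
-jN<w_l-p^{k_l}b_l\quad\text{and}\quad w_l+p^{k_l}c_l<(p-j)N\qquad\text{for all }l.
\end{equation}
In that case every $w_l$, and the weight of $\nu$, lies in $\Omega_j$. Define
\[
\phi_j(\nu):=z_n^{c_n}D_n^{b_n}\cdots z_1^{c_1}D_1^{b_1}(1)\in M.
\]
Here $D_l$ is formed with the multiplication pair $(y_l,z_l)$ on the polynomial ring in the
first $l$ pairs, which is a $k_l$-th Frobenius twist. By \eqref{eq:adm}, each application of
$D_l$ is defined. By Lemma~\ref{lem:short}, $\phi_j(\nu)$ is $j$-short.

\begin{prop}\label{prop:tensor}
The cycles $\phi_j(\nu)$, with $\nu$ a $j$-admissible monomial, represent a basis of
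$\MM^j(M)$.
\end{prop}

\begin{proof}
We first prove independence. Order the monomials of $M$ lexicographically by
$(b_n,\dots,b_1)$. Since $D_l^bx\equiv y_l^bx$ modulo $z_l$, induction on $n$ shows that
\[
\phi_j(\nu)=\nu+\text{smaller monomials}.
\]
Let $\bar\nu$ be obtained from $\nu$ by exchanging each $y_l$ with $z_l$. This operation
reverses the order, and $\nu$ is $j$-admissible if and only if $\bar\nu$ is
$(p-j)$-admissible.

Each factor of $M$ is self-dual and has one-dimensional weight spaces. So $M$ has an invariant
bilinear form for which $\langle\nu,\bar\nu'\rangle\ne0$ exactly when $\nu=\nu'$. For
$j$-admissible $\nu$ and $\nu'$, the number
\[
\langle\phi_j(\nu),\ \phi_{p-j}(\bar\nu')\rangle
\]
is then zero if $\nu<\nu'$ and nonzero if $\nu=\nu'$. The adjoint of $d$ is $\pm d$, and
$d^{p-j}$ kills $\phi_{p-j}(\bar\nu')$. Hence pairing with this vector vanishes on
$\im d^{p-j}$. This proves that the $\phi_j(\nu)$ are independent in $\MM^j(M)$.

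By Proposition~\ref{prop:centered} and Corollary~\ref{cor:euler}, it remains to show that for
$\omega\in\Omega_j$ there are exactly $\eta_M^j(\omega)$ admissible monomials of weight
$\omega$. This is the reflection principle. It is clear for $n=0$. For $n>0$ write
$M=M'\otimes S_a^{(k)}$ and $\kappa=p^k$. We may assume that $\kappa\mid\omega$, as otherwise
both numbers are zero. We have
\[
\eta_M^j(\omega)=\sum_{b+c=a}\eta_{M'}^j(w),\qquad\text{where }w=\omega+\kappa(b-c).
\]
For the last factor, the conditions \eqref{eq:adm} read
\[
c<A:=(\omega+jN)/\kappa,\qquad b<B:=((p-j)N-\omega)/\kappa.
\]
Since $A+B\ge p>a$, at most one of them fails. On the terms with $c\ge A$, the involution
$c\mapsto a+A-c$ replaces $w$ by $-2jN-w$. On the terms with $b\ge B$, the involution
$b\mapsto a+B-b$ replaces $w$ by $2(p-j)N-w$. By \eqref{eq:reflect}, each of these two sets of
terms sums to zero. In the remaining terms $w\in\Omega_j$, and the inductive hypothesis applies.
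\end{proof}

We return to the paired algebra $R$ and the polynomial algebra $\R$.

\begin{defn}\label{def:basis}
For a monomial $\mu$ as in \eqref{eq:mono} and a slot $\sigma$, let $w_\sigma$ be the weight of
the part of $\mu$ in the slots preceding $\sigma$. Call $\mu$ \emph{$j$-admissible} if it has no
letters of level above $s$, has no large slot of level $s$, and satisfies
\[
-jN<w_\sigma-p^kb'_\sigma\quad\text{and}\quad w_\sigma+p^kc'_\sigma<(p-j)N
\]
for every slot $\sigma=(i,k)$. For such $\mu$, define $\Phi_j(\mu)\in\R$ as follows. Start with
$1$, and for $k=s,s-1,\dots,0$ perform two steps in $\R_k$.
\begin{enumerate}
\item For each large slot $\sigma$ of level $k$ in turn, apply $z_\sigma^{p-1}D^{p-1}$, where $D$
is formed with the multiplication pair of $\sigma$.
\item For each slot $\sigma$ of level $k$ in turn, apply $Z_\sigma^{c'_\sigma}D^{b'_\sigma}$, where
$D$ is formed with the pair $(Y_\sigma,Z_\sigma)$.
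\end{enumerate}
\end{defn}

All these operators are defined. Step (1) is needed only for $k<s$. Each of its operators preserves
the weight, which is then an element of $\Omega_j$ divisible by $p^{k+1}$. Lowering such a weight by
at most $(p-1)p^k$ does not leave $\Omega_j$. In step (2), we have
$c'_\sigma-b'_\sigma=c_\sigma-b_\sigma$, so the weight on reaching $\sigma$ is $w_\sigma$, and the
admissibility conditions apply. At $p=2$ a large slot has $b'_\sigma=c'_\sigma=0$, so no derivatives
occur.

\begin{thm}\label{thm:main}
Let $R$ be a paired algebra. The elements
\[
x\cdot\Phi_j(\mu)\in R,
\]
where $x$ runs through a basis of $T$ and $\mu$ runs through the $j$-admissible monomials, are cycles
which represent a basis of $\MM^j(R,P_t^s)$.

In particular, this applies to $R=\frT_{h^1}\otimes\dots\otimes\frT_{h^r}$, with the data of
Lemma~\ref{lem:Th}, if $h^l_t>s$ for all $l$. If $h^l_t\le s$ for some $l$, then the Margolis homology
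of this tensor product is zero.
\end{thm}

\begin{proof}
Let $\mu$ be $j$-admissible, of type $a$ and length $\ell$. At level $s$ the admissibility conditions
force $a_\sigma\le p-2$. So the degree of $\mu$ in $(y_i,z_i)$ is at most
\[
(p-2)p^{s-h_i}+\sum_{h_i\le k<s}(2p-2)p^{k-h_i}=n_i-2,
\]
and $\mu\in\R'$. The element $\Phi_j(\mu)$ has the same multidegree as $\mu$, so it also lies in $\R'$.
It is $j$-short by Lemma~\ref{lem:short}, hence a cycle.

The operators $E^{(n)}$ and $F^{(n)}$ preserve the length filtration. Therefore $\Phi_j(\mu)$ has
filtration at most $\ell$, and its class in the $\ell$-th quotient is obtained by carrying out
Definition~\ref{def:basis} in $\gr\R$. There $z_\sigma^p=0$, so the operator in step (1) is multiplication
by $(y_\sigma z_\sigma)^{p-1}$. This element is invariant in $\gr\R$, so multiplication by it commutes with
the operators of the other slots. We may thus perform all the steps (1) first. The resulting class is
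$\Psi(\phi_j(\nu))$, where $\nu=\bigotimes y^{b'_\sigma}z^{c'_\sigma}$.

For each type $a$ occurring in $\R'$, the rule $\mu\mapsto\nu$ is a bijection from the $j$-admissible
monomials of type $a$ to the $j$-admissible monomials in the source of $\Psi$. By Lemma~\ref{lem:gr} and
Proposition~\ref{prop:tensor}, the classes of the $\Phi_j(\mu)$ form a basis of $\MM^j(\gr\R')$. This holds
for every $j$, so the whole $E_1$ page of \eqref{eq:LSS} consists of permanent cycles. The spectral sequence
collapses, and the $\Phi_j(\mu)$ represent a basis of $\MM^j(\R')$. Lemmas~\ref{lem:reduce} and~\ref{lem:Th}
complete the proof.
\end{proof}

\begin{rem}
Exchanging each $y_i$ with $z_i$ is a bijection between the $j$-admissible and the $(p-j)$-admissible
monomials. Up to signs, it is the action of the Weyl group of $\SL_2$. At the level of the indexing set of the
basis, this explains the exchange symmetry observed in \cite[\S3]{BBT}.
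\end{rem}

We now count. Let $\delta$ be the degree of $E^{(1)}$ on $R$. It is $-|\xi_t|$ on homology and $|\xi_t|$ on
cohomology. Put $\rho_i=(|y_i|+|z_i|)/2$, and let $T(X)$ be the Poincar\'e series of $T$.

\begin{thm}\label{thm:series}
Let $R$ be a paired algebra which is bounded below and of finite type. The Poincar\'e series of
$\MM^j(R,P_t^s)$ is
\[
\frac{T(X)}{2pN}\sum_q(1-q^{-2jN})
\Bigl(\sum_{\omega\in\Omega_j}q^{-\omega}X^{\omega\delta/2}\Bigr)
\prod_{i\in I}
\frac{1-q^{pN}X^{n_i\rho_i}}
{(1-q^{p^{h_i}}X^{\rho_i})(1-q^{-p^{h_i}}X^{\rho_i})},
\]
where $q$ runs through the complex numbers with $q^{2pN}=1$ and $q^{2N}\ne1$.
\end{thm}

\begin{proof}
The part of $\R'$ of multidegree $(a_i)$ is $M=\bigotimes_iS_{a_i}^{(h_i)}$. It is centered by
Proposition~\ref{prop:centered}. Its vectors of weight $\omega$ have degree $\sum a_i\rho_i+\omega\delta/2$.
With $\ch_M(q)=\sum_w\dim M_w\,q^w$, we have
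\[
\eta_M^j(\omega)=\frac1{2pN}\sum_{q^{2pN}=1}q^{-\omega}(1-q^{-2jN})\ch_M(q).
\]
The terms with $q^{2N}=1$ vanish. For any other $q$, put $Q=q^{p^{h_i}}$, so that $Q^2\ne1$ and
$Q^{n_i}=q^{pN}=\pm1$. The character of $S_a^{(h_i)}$ is
\[
\chi_a=(Q^{a+1}-Q^{-a-1})/(Q-Q^{-1}).
\]
Thus $\chi_{n_i-1}=0$ and $\chi_{a+n_i}=q^{pN}\chi_a$, which gives
\[
\sum_{a=0}^{n_i-2}\chi_aU^a=(1-q^{pN}U^{n_i})\sum_{a\ge0}\chi_aU^a
=\frac{1-q^{pN}U^{n_i}}{(1-QU)(1-Q^{-1}U)}.
\]
Put $U=X^{\rho_i}$, sum over the multidegrees, and apply Corollary~\ref{cor:euler} and Lemma~\ref{lem:reduce}.
\end{proof}

\section{$P_t^s$ Margolis homology of smash powers, $B(\ZZ/p)^r$ and $J(n)$}
\label{sec:apps}

\subsection{Tensor powers of $\A\mm\A(n)$}
The algebra $(\A\mm\A(n))_*$ is $\frT_h$, where $h_i=\max(n+2-i,0)$ if $p=2$. If $p$ is odd, then
$h_i=\max(n+1-i,0)$ and $\Lambda=\Lambda(\bar\tau_i:i>n)$. In both cases $h_t>s$ exactly when $P_t^s\in\A(n)$.
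Theorems~\ref{thm:main} and~\ref{thm:series} therefore calculate the Margolis homology of every tensor power. The
answer in cohomology follows, since $\MM^j$ of a dual module is dual to $\MM^{p-j}$.

\begin{ex}
For $H_*\tmf$ and $P_2^1$ we have $T=\FF_2$. Admissible monomials involve only the letters of level $0$. In the
notation of \cite{BBT}, these are $x_i=\zeta_{i+3}$ and $t_i=\zeta_{i+1}^4$. An admissible monomial is a product of
some pairs $x_it_i$ and of one letter for each index in a disjoint finite set $K$. The letters indexed by $K$ must
form a walk in $\{-1,0,1\}$. There are $2^{\lceil|K|/2\rceil}$ such walks, which recovers the decomposition in the
main theorem of \cite{BBT}. Our representatives are cycles in $H_*\tmf$ itself. For instance,
\[
\Phi_1(x_1t_1x_2t_2)=x_1t_1x_2t_2+x_1^2t_2^2.
\]
\end{ex}

\begin{ex}
At $p=2$, the first nonzero case with $s=2$ is $P_3^2$ on $(\A\mm\A(4))_*$. Again $T=\FF_2$. The pairs of letters are
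$(\zeta_i^2,\zeta_{i-3}^{16})$ for $i\ge5$, of level $1$, and $(\zeta_i,\zeta_{i-3}^8)$ for $i\ge6$, of level $0$.
Walks must stay in $\{-3,\dots,3\}$. The monomial $\zeta_5^2\zeta_6\zeta_7$ reaches $-4$, and indeed $P_3^2$ sends it
to $\zeta_2^{16}\zeta_3^8\zeta_4^8$. The monomial $\zeta_5^2\zeta_3^8\zeta_7\zeta_8$ has the walk $-2,-1,-2,-3$, and
gives the basis element
\[
\zeta_5^2\zeta_7\,(\zeta_3^8\zeta_8+\zeta_6\zeta_5^8).
\]
\end{ex}

The weight also provides a substitute for the K\"unneth isomorphism, which we state at $p=2$. For $R$ as in
Theorem~\ref{thm:series}, put
\[
\Theta(R):=T(X)\sum_{\mu\ 1\text{-admissible}}X^{|\mu|-w(\mu)\delta/2}\,q^{w(\mu)},
\]
where $w(\mu)$ is the weight. Setting $q=X^{\delta/2}$ recovers the Poincar\'e series of $\MM(R,P_t^s)$.

\begin{cor}
Let $p=2$, and let $R_1$ and $R_2$ be two such algebras with the same $\delta$. Then $\Theta(R_1\otimes R_2)$ is the
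unique series with $q$-exponents of absolute value less than $2^s$ such that
\[
\Theta(R_1\otimes R_2)\equiv\Theta(R_1)\,\Theta(R_2)\pmod{q^{2^s}+q^{-2^s}}.
\]
\end{cor}

\begin{proof}
For each multihomogeneous part $M$ of $\R'$, the characters of $M$ and of $\MM(M,P_t^s)$ differ by $(1+q^{2N})$ times
the character of $M/\ker d$. The congruence follows because characters are multiplicative. Uniqueness holds because the
$q^\omega$ with $|\omega|<N$ are independent modulo $q^N+q^{-N}$.
\end{proof}

\begin{rem}\label{rem:fail}
The description does not extend to all sub-Hopf algebras. Let $p=2$, and let $B$ be dual to
$\FF_2[\xi_2,\xi_3]/(\xi_2^4,\xi_3^4)$. Its profile is $h=(0,2,2,0,\dots)$, so $h_3>h_4+1$. The coproduct formula shows
that $(\A\mm B)_*$ contains $\zeta_4+\zeta_1\zeta_3^2$, and \eqref{eq:action} gives
\[
P_2^1(\zeta_4+\zeta_1\zeta_3^2)=\zeta_1^9.
\]
So $\zeta_1^9$ is a boundary, whereas the recipe of Lemma~\ref{lem:Th} would place every power of $\zeta_1$ in $T$.
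\end{rem}

\subsection{Elementary abelian groups}
Let $x$ be the polynomial generator of $H^*B\ZZ/p$. Then $\lambda(x)=x-ux^{p^t}$, and for odd $p$ the exterior generator
is fixed by $\lambda$. So $H^*B\ZZ/p$ is a paired algebra with one pair
\[
y=x,\qquad z=-x^{p^t},\qquad h=0.
\]
The space $T$ is spanned by the $x^{pNl}$ with $0\le l<p^{t-s-1}$ and, for odd $p$, their products with the exterior
generator. Taking tensor powers, Theorem~\ref{thm:main} gives a basis of $\MM^j(H^*B(\ZZ/p)^r,P_t^s)$ for all $r$.

\begin{cor}
Let $p=2$ and $\vartheta_l=(2l+1)\pi/2^{s+1}$. Then
\[
\dim\MM(H^*B(\ZZ/2)^r,P_t^s)=2^{r(t-s-1)-s}
\sum_{l=0}^{2^s-1}\frac{(-1)^l\cot(\vartheta_l/2)}{(1-\cos\vartheta_l)^r}.
\]
\end{cor}

\begin{proof}
Put $X=1$ in Theorem~\ref{thm:series}. The roots are $q=\exp(\pm\sqrt{-1}\,\vartheta_l)$. For each of them, every factor
of the product equals $(1-\cos\vartheta_l)^{-1}$, and $\sum_{|\omega|<N}q^{-\omega}=(-1)^l\cot(\vartheta_l/2)$.
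\end{proof}

\subsection{Brown--Gitler modules}
Let $p=2$. By a theorem of Miller \cite[\S2.4]{Schwartz}, the sum $\bigoplus_nJ(n)$ is the $\A$-algebra
$\FF_2[x_0,x_1,\dots]$, with $x_i\in J(2^i)$ of degree $1$ and $\mathrm{Sq}(x_i)=x_i+x_{i-1}^2$. Here $x_i=0$ for $i<0$.
It follows that $\lambda(x_i)=x_i+ux_{i-t}^{2^t}$. This is a paired algebra with
\[
I=\{i\ge t\},\qquad y_i=x_i,\qquad z_i=x_{i-t}^{2^t},\qquad h_i=0.
\]
The space $T$ is spanned by the monomials $\prod x_i^{e_i}$ in which all $e_i<2^t$, and $2^{s+1}\mid e_i$ for $i\ge t$.
Both $y_i$ and $z_i$ lie in $J(2^i)$, so $\Phi_1(\mu)$ lies in the same summand as $\mu$. Hence $\MM(J(n),P_t^s)$ has a
basis consisting of the elements $x\cdot\Phi_1(\mu)$ of Theorem~\ref{thm:main} for which $x$ is a monomial and
$x\mu\in J(n)$.

\begin{thebibliography}{BBT}

\bibitem[AM]{AM}
J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971), 271--282.

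\bibitem[BBC]{BBC}
M.~Behrens, P.~Bhattacharya and D.~Culver, \emph{The structure of the $v_2$-local algebraic tmf resolution},
arXiv:2301.11230.

\bibitem[BEO]{BEO}
D.~Benson, P.~Etingof and V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic},
Duke Math. J. \textbf{172} (2023).

\bibitem[BBT]{BBT}
P.~Bhattacharya, I.~Bobkova and B.~Thomas, \emph{The $P_2^1$ Margolis homology of connective topological modular forms},
Homology Homotopy Appl. \textbf{23} (2021).

\bibitem[CK]{CK}
D.~Carlisle and N.~J. Kuhn, \emph{Subalgebras of the Steenrod algebra and the action of matrices on truncated polynomial
algebras}, J. Algebra \textbf{121} (1989).

\bibitem[Co]{Coulembier}
K.~Coulembier, \emph{Monoidal abelian envelopes}, Compos. Math. \textbf{157} (2021).

\bibitem[Hu]{Humphreys}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

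\bibitem[Ja]{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ma]{Margolis}
H.~R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[Mi]{Milnor}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem[MS]{MS}
V.~Mnukhin and J.~Siemons, \emph{On modular homology in the Boolean algebra}, J. Algebra \textbf{179} (1996).

\bibitem[Ne]{Newton}
J.~Newton, \emph{Higher Verlinde categories of reductive groups}, arXiv:2601.11084.

\bibitem[Sc]{Schwartz}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of
Chicago Press, 1994.

\bibitem[Wi]{Wildon}
M.~Wildon, \emph{The multistep homology of the simplex and representations of symmetric groups}, arXiv:1803.00465.

\end{thebibliography}
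\end{document}
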